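\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{A height barrier for unidirectional water waves\\ with adverse vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lokharu and Wheeler proved that, above an explicit threshold of constant adverse vorticity, a family of unidirectional waves issuing from a laminar flow cannot approach stagnation at the surface. We give a short, self-contained proof with the same threshold, using only the weak maximum principle for the Laplacian. We show that no unidirectional wave has crest height exactly $2/\sqrt\gamma$, where $\gamma$ is the strength of the vorticity, and that every lower wave satisfies the required velocity bound. No periodicity, symmetry or monotonicity of the profile is assumed.
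\end{abstract}

\section{Introduction}\label{s:intro}

This note is about two-dimensional gravity waves travelling steadily over a flat bed $y=0$, in units where gravity and the relative mass flux equal one. The free surface is a graph $y=\eta(x)$, the velocity in the frame of the wave is $(u,v)$, and the vorticity $v_x-u_y=-\gamma<0$ is constant and adverse. We call a wave \emph{unidirectional} if $u\ge0$ throughout the fluid, so a stagnation point on the bed is permitted. Our waves are classical solutions with bounded velocity, a class that contains the Stokes and solitary waves. Section~\ref{s:form} gives the precise setting.

Put
\begin{equation}\label{eq:gstar}
  \gamma_\star=\Big(\max_{t>0}\frac{8t^2(2-t)}{t^4+4}\Big)^{2/3}\approx1.37184 .
\end{equation}
We check in Section~\ref{s:prelim} that this is exactly the threshold of Lokharu and Wheeler \cite{LW}. Their main theorem \cite[Theorem~1]{LW}, stated there for Stokes and solitary waves, is contained in the following.

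\begin{theorem}\label{thm:main}
Let $\gamma>\gamma_\star$. Every wave in a continuous family of unidirectional waves connected to a laminar flow satisfies $u\ge\frac12\gamma y$ throughout the fluid, and in particular
\begin{equation}\label{eq:main}
  u\ge\tfrac12\gamma\eta\qquad\text{on } y=\eta(x).
\end{equation}
Moreover, $u\ge\kappa$ and $|\eta'|\le1/\kappa$ on the surface, where $\kappa>0$ depends only on $\gamma$. Hence the family cannot approach an extreme or overhanging wave, and stagnation can occur only on the bed.
\end{theorem}

A change from surface stagnation to bottom stagnation as the adverse vorticity grows had earlier been seen numerically \cite{TP,KS}. In \cite{LW} the theorem is also combined with the global bifurcation theory of \cite{HW} to produce solitary waves that stagnate at one point of the bed.

We deduce Theorem~\ref{thm:main} from a statement about a single wave. Let $r$ be the Bernoulli constant and write
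\[
  \hat\eta=\sup_\R\eta,\qquad \check\eta=\inf_\R\eta,\qquad \hat u=\sqrt{2(r-\hat\eta)} .
\]
If $\hat\eta$ is attained, then $\hat u$ is the velocity at the highest crest.

\begin{theorem}\label{thm:barrier}
Let $\gamma>\gamma_\star$. A unidirectional wave with $\hat\eta\le2/\sqrt\gamma$ satisfies
\[
  \hat u>\sqrt\gamma,\qquad u\ge\frac{\hat u}{\hat\eta}\,y\ \text{ throughout the fluid},\qquad
  \hat\eta\le\frac2{\hat u}<\frac2{\sqrt\gamma}.
\]
\end{theorem}

The height $2/\sqrt\gamma$ is therefore never attained. Laminar flows lie below it, and so does everything connected to them.

The closest earlier argument is that of \cite{LW}. From it we keep the use of a quantity that is monotone along the surface, and the comparison of $u$ with a linear function followed by integration across the flow. That argument treats a one-parameter family of auxiliary functions by means of an elliptic operator with singular coefficients, the Hopf lemma and a formula for the surface curvature, following Kozlov and Lokharu \cite{KL}. It then follows the family around an excluded region of the $(\hat u,r)$-plane, quotes a lower bound for $r$ from \cite{KKL}, and locates the threshold by differentiating an implicitly defined function of $\gamma$. Here one subharmonic function replaces the family of auxiliary functions, and it also yields the lower bound for $r$ in a few lines. The excluded region is replaced by one excluded height, and the threshold comes from a rescaling.

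Our lemmas have earlier sources, although we prove all of them in full. For periodic waves, Lemma~\ref{lem:f} is a case of a pressure estimate of Varvaruca \cite{V08}, \cite[Theorem~3.1]{V09}. We prove it by the computation that Weinberger \cite{W} used for the torsion problem. Pressure estimates were used to control $u$ along the surface in \cite{V08,KL}, and Lemma~\ref{lem:surf} extends the case $\lambda=\gamma/2$ of \cite[Lemma~4]{LW} to arbitrary profiles. Lemma~\ref{lem:r}, and the comparison with a laminar flow behind it, go back to Keady and Norbury \cite{KN}; see also \cite{KKL}.

\section{Problem formulation}\label{s:form}

Let $D=\{(x,y):x\in\R,\ 0<y<\eta(x)\}$. In terms of a stream function with $\psi_y=u$ and $\psi_x=-v$, the steady Euler equations and their boundary conditions read
\begin{subequations}\label{eq:sys}
\begin{alignat}{2}
  \Delta\psi&=\gamma&\qquad&\text{in }D,\\
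  \psi&=0&&\text{on }y=0,\\
  \psi&=1&&\text{on }y=\eta,\\
  \tfrac12|\nabla\psi|^2+y&=r&&\text{on }y=\eta.\label{eq:bern}
\end{alignat}
\end{subequations}
A \emph{unidirectional wave} is a solution with $0<\eta\in C^1(\R)$, $\psi\in C^2(\overline D)$, $\nabla\psi$ bounded and $u\ge0$. For such a wave $0\le\psi\le1$ and $\hat\eta\le r$, and $u$ is harmonic in $D$. The flux condition
\begin{equation}\label{eq:flux}
  \int_0^{\eta(x)}u(x,y)\,dy=1
\end{equation}
shows that $\check\eta>0$. On the surface we have $v=u\eta'$, so \eqref{eq:bern} becomes
\begin{equation}\label{eq:usurf}
  u=\sqrt{\frac{2(r-\eta)}{1+\eta'^2}}\qquad\text{on }y=\eta .
\end{equation}

By a \emph{continuous family connected to a laminar flow} we mean a set of unidirectional waves that contains a laminar flow and is connected in some topology for which $\hat\eta$ is continuous. The usual topologies for solitary waves, and for Stokes waves of fixed or varying period, have this property. A laminar flow from which a branch bifurcates is counted as a member of the branch.

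\section{Preliminaries}\label{s:prelim}

The laminar solution of \eqref{eq:sys} with depth $d>0$ has stream function and Bernoulli constant
\begin{equation}\label{eq:lam}
  \Psi(y)=1-(d-y)\Big(\frac1d+\frac{\gamma y}2\Big),\qquad
  R(d)=d+\frac12\Big(\frac1d+\frac{\gamma d}2\Big)^2 .
\end{equation}
Its velocity at the bed is $1/d-\gamma d/2$, so it is unidirectional precisely when $\gamma d^2\le2$. The function $R$ tends to infinity as $d\to0$ and increases when $\gamma d^2\ge2$. It therefore attains its minimum $R_c$ at a unidirectional flow.

Substituting $d=t/\sqrt\gamma$ gives
\[
  R(d)-\frac\gamma2-\frac2{\sqrt\gamma}
  =\frac{\gamma}{2t^2}+\frac{\gamma t^2}8-\frac{2-t}{\sqrt\gamma}
  =\frac{t^4+4}{8t^2\sqrt\gamma}\Big(\gamma^{3/2}-\frac{8t^2(2-t)}{t^4+4}\Big).
\]
By \eqref{eq:gstar}, it follows that
\begin{equation}\label{eq:thr}
  R_c>\frac\gamma2+\frac2{\sqrt\gamma}\qquad\text{for }\gamma>\gamma_\star ,
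\end{equation}
and that the two sides are equal exactly when $\gamma=\gamma_\star$. This equality is the definition of the threshold in \cite{LW}. The maximum in \eqref{eq:gstar} is attained at $t\approx1.0424$, the only root of $t^5-4t^4-12t+16$ in $(0,2)$.

We use the maximum principle in the following standard form.

\begin{lemma}\label{lem:mp}
Let $G$ be $D$ or a strip $\R\times(0,d)$, and let $w\in C^2(G)\cap C^1(\overline G)$ be subharmonic and bounded above. Suppose that $w\le0$ on the upper boundary, and that at each point of the bed either $w\le0$ or $w_y>0$. Then $w\le0$ in $G$.
\end{lemma}

\begin{proof}
Choose $k>0$ with $ky\le1$ in $G$. For $\varepsilon>0$, the subharmonic function $w_\varepsilon=w-\varepsilon\cosh kx\cos ky$ is negative on the upper boundary and for large $|x|$. If it were positive somewhere, the weak maximum principle would give it a positive maximum on the bed. At that point $w>0$, so $\partial_yw_\varepsilon=w_y>0$, which is impossible. Now let $\varepsilon\to0$.
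\end{proof}

\section{Proof of the main results}

The next three lemmas hold for every unidirectional wave and every $\gamma>0$.

\begin{lemma}\label{lem:f}
The function
\[
  f=\tfrac12|\nabla\psi|^2+y-r+\tfrac12\gamma(1-\psi)
\]
satisfies $f\le0$ in $\overline D$. In particular, $u\le\sqrt{2(r-y)}$.
\end{lemma}

\begin{proof}
Since $\Delta\psi=\gamma$ is constant,
\[
  \Delta f=\psi_{xx}^2+2\psi_{xy}^2+\psi_{yy}^2-\tfrac12\gamma^2
  =\tfrac12(\psi_{xx}-\psi_{yy})^2+2\psi_{xy}^2\ge0 .
\]
On the surface $f=0$. On the bed $\psi_x=0$ and $\psi_{yy}=\gamma$, so $f_y=1+\frac12\gamma u>0$. Lemma~\ref{lem:mp} gives $f\le0$, and the last claim follows because $\psi\le1$.
\end{proof}

\begin{lemma}\label{lem:surf}
On the surface, $u-\frac12\gamma\eta\ge\hat u-\frac12\gamma\hat\eta$.
\end{lemma}

\begin{proof}
Put $H(x)=u(x,\eta(x))-\frac12\gamma\eta(x)$. From $\psi_{xx}=\gamma-u_y$ we get $f_x=uu_x+v(u_y-\frac12\gamma)$, which equals $uH'$ on the surface. Since $f$ vanishes on the surface and is nonpositive below it, we also have $f_x=-\eta'f_y$ and $f_y\ge0$ there. Hence
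\[
  u\,\eta'H'=-\eta'^2f_y\le0 .
\]
Where $\eta'\ne0$ we have $\eta<\hat\eta\le r$, so $u>0$ by \eqref{eq:usurf}. Thus $H$ does not increase as one moves uphill.

Start at any $x_0$ and move uphill for as long as $\eta'\ne0$. Along the way $|\eta'|$ takes arbitrarily small values: either we arrive at a zero of $\eta'$, possibly $x_0$ itself, or we continue to infinity with $\eta$ monotone and bounded. At every point $x$ visited, \eqref{eq:usurf} gives
\[
  H(x_0)\ge H(x)\ge\frac{\hat u}{\sqrt{1+\eta'(x)^2}}-\tfrac12\gamma\hat\eta ,
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:r}
The Bernoulli constant satisfies $r\ge R(\check\eta)\ge R_c$.
\end{lemma}

\begin{proof}
Take $d=\check\eta$ in \eqref{eq:lam}. In the strip $0<y<d$, the function $\psi-\Psi$ is bounded, harmonic and nonpositive on the boundary, so $\psi\le\Psi$ by Lemma~\ref{lem:mp}. Together with Lemma~\ref{lem:f}, this gives in the strip
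\[
  (d-y)\Big(\frac1d+\frac{\gamma y}2\Big)\le1-\psi(x,y)
  =\int_y^{\eta(x)}u(x,z)\,dz\le(\eta(x)-y)\sqrt{2(r-y)} .
\]
Take the infimum over $x$, cancel $d-y$, and let $y\to d$. The result is $1/d+\gamma d/2\le\sqrt{2(r-d)}$, that is, $R(d)\le r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:barrier}}

By Lemma~\ref{lem:r}, \eqref{eq:thr} and the assumption $\hat\eta\le2/\sqrt\gamma$,
\[
  \hat u\ge\sqrt{2R_c-4/\sqrt\gamma}>\sqrt\gamma\ge\tfrac12\gamma\hat\eta .
\]
The lower bound in Lemma~\ref{lem:surf} is therefore positive, and on the surface
\[
  u\ge\tfrac12\gamma\eta+\big(\hat u-\tfrac12\gamma\hat\eta\big)\frac\eta{\hat\eta}=\frac{\hat u}{\hat\eta}\,\eta .
\]
Since $u\ge0$ on the bed, Lemma~\ref{lem:mp} applies to the harmonic function $\hat uy/\hat\eta-u$ and gives $u\ge\hat uy/\hat\eta$ in $\overline D$. Now \eqref{eq:flux} yields $1\ge\hat u\,\eta(x)^2/(2\hat\eta)$ for every $x$. Taking the supremum, we obtain $\hat\eta\le2/\hat u<2/\sqrt\gamma$. \qed

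\subsection{Proof of Theorem \ref{thm:main}}

The values of $\gamma\hat\eta^2$ on the family form an interval. This interval omits $4$ by Theorem~\ref{thm:barrier}, and the laminar flow contributes a value at most $2$. Hence $\gamma\hat\eta^2<4$ on the whole family. Theorem~\ref{thm:barrier} then applies to every member and gives
\[
  u\ge\frac{\hat u}{\hat\eta}\,y\ge\tfrac12\gamma y\qquad\text{in }\overline D .
\]
In particular, \eqref{eq:main} holds.

For the uniform bounds, Lemma~\ref{lem:surf} and $\hat\eta<2/\sqrt\gamma$ show that, on the surface,
\[
  \frac u{\sqrt{2r}}\ge\frac{\hat u-\frac12\gamma\hat\eta}{\sqrt{2r}}
  \ge\sqrt{1-\frac2{r\sqrt\gamma}}-\sqrt{\frac\gamma{2r}} .
\]
The right-hand side increases with $r$, so it is at least its value $\kappa$ at $r=R_c$, and $\kappa>0$ by \eqref{eq:thr}. Since $2r>\gamma>1$ and $|v|\le\sqrt{2r}$, we conclude that $u\ge\kappa$ and $|\eta'|=|v|/u\le1/\kappa$. \qed

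\end{document}
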